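\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cA}{{\cal A}}
\begin{document}

\title{Gauge fixing in Higher Derivative Yang-Mills and\\ Gravity Theories of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct local two-derivative Lagrangians that are exactly equivalent to interacting Higher Derivative (HD) Yang-Mills and gravity theories of any order and with any mass spectrum. The equivalence includes the HD gauge fixing, the Faddeev-Popov sector and the off-shell nilpotent BRST symmetry. The HD gauge fixing turns out to be an $R_\xi$ gauge for a broken larger symmetry, and the propagating Nakanishi-Lautrup field is one of its Goldstone bosons. We also find the least number of vector fields that a local reduction requires in an arbitrary polynomial gauge.
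\end{abstract}

\section*{Introduction}

Higher Derivative (HD) terms make gravity renormalizable \cite{stelle} and, from six derivatives on, super-renormalizable \cite{als}. They play a similar role in Yang-Mills theory. The price is a set of massive states, some of negative norm (``poltergeists''), which are best studied in an equivalent lower derivative (LD) theory of second order. Quantization usually employs a HD Gauge Fixing (GF), and this brings in further massive states, the ``third ghosts''.

Bartoli and Julve \cite{bj} followed the GF through the reduction for a free four-derivative Abelian field, and identified the third ghost with the longitudinal part of the poltergeist. Their LD Lagrangian is non-local unless the gauge parameters are tuned. It also displays a hidden second gauge symmetry, which self-interactions destroy. With S\'anchez they extended the analysis to linearized four-derivative gravity and its Faddeev-Popov (FP) sector \cite{bjs}, where both limitations persist.

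Later work has dealt with parts of the problem. Reductions of any order are known for scalars \cite{scalars} and for gauge-invariant Abelian theories \cite{bc1}. Massive non-Abelian theories have been reduced at four \cite{gow} and six \cite{cl} derivatives, while Boos and Carone \cite{bc1,bc2} pointed out the lack of a construction at arbitrary order. For gravity see the review \cite{bel}. Second order forms of four-derivative gravity have been quantized with Stueckelberg fields \cite{kk}, and the BRST treatment of HD gauges is described in \cite{ohta}.

The closest construction to ours is that of Metsaev \cite{met} for conformal Yang-Mills theory in even dimensions, whose kinetic operator is a pure power of $\Box$. He uses auxiliary vectors, Stueckelberg scalars and an extended gauge algebra, and eliminates the auxiliary fields at the non-linear level. We claim no novelty for that case or for those ingredients. Hierarchies of auxiliary fields also occur in three-dimensional gravity \cite{abm}. Our use of a formal extra coordinate is modelled on the Fefferman-Graham expansion \cite{fg}, and our GF on the $R_\xi$ gauges of Kaluza-Klein theories \cite{rxi}.

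In this paper we treat arbitrary order, arbitrary masses, self-interactions and the GF together, without losing locality. Section 1 presents the model. In Section 2 we eliminate its auxiliary fields and show that every polynomial kinetic operator is obtained (Result I). Section 3 works out the degrees of freedom (d.o.f). In Section 4 we prove the equivalence of the complete gauge-fixed theories (Result II), which is our main result. It involves a sign condition, and Section 5 shows that this condition cannot be avoided (Result III). Appendix A contains the calculation specific to gravity. Appendix B proves that the self-interactions chosen in \cite{bc2} admit no two-derivative form with auxiliary vectors. We work in four dimensions with signature $(+---)$ and drop total derivatives.

\section{The Model}

Let $\varphi$ be either a Yang-Mills field $A_\mu$ or a metric $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$. We write $\cL_0(\varphi)$ for $-\frac14F_{\mu\nu}F^{\mu\nu}$ or for the Einstein Lagrangian. The remaining notation is
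\begin{center}
\begin{tabular}{lll}
 & Yang-Mills & gravity\\[2pt]
gauge variation $\cD\xi$ of $\varphi$ & $\partial_\mu\xi+[A_\mu,\xi]$ & $L_\xi g_{\mu\nu}$\\
variation $T_\xi X$ of a tensor & $[X,\xi]$ & $L_\xi X$\\
quadratic form $\langle u,u\rangle$ & $u_\mu u^\mu$ & $\sqrt{-g}\,[u_{\mu\nu}u^{\mu\nu}-\lambda(u^\mu{}_\mu)^2]$
\end{tabular}
\end{center}
Colour indices are contracted with a positive invariant metric, and $L_\xi$ is the Lie derivative. The gravitational form is non-degenerate for $\lambda\neq\frac14$.

In terms of the projectors $\omega_{\mu\nu}=\partial_\mu\partial_\nu/\Box$ and $\theta_{\mu\nu}=\eta_{\mu\nu}-\omega_{\mu\nu}$, the free part of a HD Yang-Mills theory is
\begin{equation}
\tfrac12\,A\,\Box P(\Box)\,\theta A , \label{freeA}
\end{equation}
where the form factor $P$ is a real polynomial of degree $N\geq1$. For gravity around flat space it is
\begin{equation}
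\tfrac12\,h^{TT}\Box P(\Box)h^{TT}-\tfrac13\,h_S\Box P_S(\Box)h_S ,\qquad P_S(0)=P(0), \label{freeh}
\end{equation}
where $h^{TT}$ is the spin-two part of $h$ and $h_S=\theta^{\mu\nu}h_{\mu\nu}$. We normalize $\cL_0$ so that it has $P=P_S=1$. The standard HD gauge fixing is the BRST coboundary
\begin{equation}
s\left[\bar c\cdot Q(\Box)\left(\chi+\tfrac12 b\right)\right],\qquad s\bar c=b, \label{hdgf}
\end{equation}
with another polynomial $Q$. Here $\chi=\partial^\mu A_\mu$ or $\chi_\mu=\partial^\nu h_{\mu\nu}-\frac12\partial_\mu h^\nu{}_\nu$. In gravity the indices in the GF are moved with $\eta$, and the dot means $\xi\cdot\xi=2\eta_{\mu\nu}\xi^\mu\xi^\nu$. The model of \cite{bj} is the Abelian case with $P=1+\Box/m^2$ and $Q=\zeta^2(1+\Box/M^2)$.

We now introduce a formal variable $z$ and collect the LD fields in the polynomials
\begin{equation}
\varphi(z)=\sum_{k=0}^N\varphi_kz^k,\qquad \Phi(z)=\sum_{k=1}^N\Phi_kz^{k-1}.
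\end{equation}
The HD field will be $\varphi_0$. The $\Phi_k$ are Stueckelberg fields, of the same tensor type as the gauge parameter. Functions of $\varphi(z)$ are expanded around $\varphi_0$ in powers of $z$. A prime denotes $\partial/\partial z$, and $\Res$ extracts the coefficient of $z^{-1}$. Our model is
\begin{equation}
\cL_{inv}=\Res\left[\alpha\,\cL_0(\varphi)-\tfrac12\beta\,\langle\cK,\cK\rangle\right],\qquad \cK=\varphi'-\cD\Phi, \label{model}
\end{equation}
where
\begin{equation}
\alpha=z^{-N-2}\sum_{l=1}^{N+1}t_lz^l,\qquad \beta=\sigma z^{-N},\qquad t_1\neq0,\quad\sigma=\pm1. \label{ab}
\end{equation}
The $t_l$ are real constants. In gravity $\lambda$ may be a power series in $z$, with $\lambda(0)\ne\frac14$.

Eq.(\ref{model}) is a local Lagrangian for finitely many fields, with at most two derivatives in each term. In the Yang-Mills case all its operators have dimension at most four. It is invariant under
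\begin{equation}
\delta\varphi=\cD\xi \pmod{z^{N+1}},\qquad \delta\Phi=\xi'+T_\xi\Phi\pmod{z^N},\qquad \xi=\sum_{k=0}^N\xi_kz^k. \label{sym}
\end{equation}
Indeed $\delta\cK=T_\xi\cK$. For Yang-Mills theory this holds because $\cK_\mu$ is the field strength $F_{z\mu}$ with $A_z=\Phi$, and for gravity it follows from $[L_\xi,L_\Phi]=L_{[\xi,\Phi]}$. The powers of $z$ discarded in (\ref{sym}) do not contribute to the residue.

\section{Order Reduction and Form Factors}

We assign {\it weight} $k$ to $\varphi_k$ and $\Phi_k$, and weight zero to space-time derivatives. The following argument will be used twice, so we give it in general form.

Let $y_k$, $0\le k\le N$, denote all the fields of weight $k$, commuting or anticommuting. Suppose that a local action $S$ has two properties:
\begin{itemize}
\item[(a)] it is a polynomial of weight at most $N+1$ in $y_1,\dots,y_N$ and their derivatives;
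\item[(b)] its terms of weight $N+1$ that are bilinear in these fields contain no derivatives of them, and pair $y_k$ with $y_{N+1-k}$ through an invertible matrix ${\cal M}_k(y_0)$.
\end{itemize}
The equation of motion of $y_{N+1-k}$ has weight at most $k$. It therefore contains no field of higher weight, and $y_k$ can enter it only through the terms in (b). It reads
\begin{equation}
{\cal M}_k\,y_k+U_k(y_0,\dots,y_{k-1})=0,\qquad k=1,\dots,N, \label{tri}
\end{equation}
with $U_k$ local. These equations determine $y_1,y_2,\dots$ in turn as unique local functions of $y_0$, and no differential operator has to be inverted. Substitution gives a local action $S_{red}[y_0]$. By the chain rule, its solutions correspond one-to-one to those of $S$.

The same action results from functional integration. By (a), $S$ is at most linear in the set of fields of weight greater than $(N+1)/2$. Integrating over them gives delta functions of the equations (\ref{tri}) with $k<(N+1)/2$. Their Jacobian is block triangular, with diagonal blocks ${\cal M}_k$. For odd $N$ there remains a Gaussian integral over the fields of middle weight, whose kernel is also algebraic. Thus one obtains $e^{iS_{red}}$ times determinants of the ${\cal M}_k$. These are constants in Yang-Mills theory. In gravity they are $\delta(0)$ terms, which vanish in dimensional regularization. The Green's functions of $y_0$ are therefore the same for $S$ and $S_{red}$.

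To apply this to (\ref{model}), notice that $\xi=\xi_kz^k$ with $k\ge1$ shifts $\Phi_k$ by $k\xi_k$ and leaves $\varphi_0,\Phi_1,\dots,\Phi_{k-1}$ unchanged. The corresponding finite transformation is local, since its exponential series terminates. Taking $k=1,\dots,N$ in turn we reach the unitary gauge $\Phi=0$, so that
\begin{equation}
S_{inv}[\varphi,\Phi]=S_{inv}[\hat\varphi,0],\qquad\hat\varphi_0=\varphi_0, \label{unit}
\end{equation}
where $\varphi\to\hat\varphi$ is invertible at fixed $\Phi$. The first term in (\ref{model}) has weight at most $N$ and the second at most $N+1$. In the unitary gauge the terms in (b) are
\begin{equation}
-\frac\sigma2\sum_{k=1}^Nk(N+1-k)\,\langle\varphi_k,\varphi_{N+1-k}\rangle_0 , \label{mass}
\end{equation}
where the subscript means that the form is taken at $z=0$. Both properties hold. The reduced action $S_{HD}[\varphi_0]$ is gauge invariant because the solution of (\ref{tri}) is unique. Induction on (\ref{tri}) shows that $\varphi_k$ contains at most $2k$ derivatives, so $S_{HD}$ contains at most $2N+2$.

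Let us find its form factor. Writing $x$ for $\Box$, the transverse (or spin-two) free part of (\ref{model}) is $\frac12\cB_x(\varphi,\varphi)$, where
\begin{equation}
\cB_x(u,v)=\Res\,[\,x\,\alpha\,uv-\beta\,u'v'\,]. \label{B}
\end{equation}
The stationary configuration is $\varphi_0f_x(z)$, where $f_x=\sum_{j=0}^Na_jz^j$ has $a_0=1$ and satisfies $\cB_x(f_x,z^{N+1-j})=0$ for $j=1,\dots,N$. Explicitly,
\begin{equation}
\sigma j(N+1-j)\,a_j=x\sum_{i<j}t_{j-i}\,a_i . \label{rec}
\end{equation}
For any polynomial $v$ we then have
\begin{equation}
\cB_x(f_x,v)=xP(x)\,v(0),\qquad P(x)=\Res\,\alpha f_x , \label{key}
\end{equation}
so $P$ is the form factor. Iterating (\ref{rec}) gives
\begin{equation}
P(x)=\sum_{r=0}^N(\sigma x)^r\sum_{0<j_1<\dots<j_r<N+1}
\frac{t_{j_1}t_{j_2-j_1}\cdots t_{N+1-j_r}}{\prod_{i=1}^rj_i(N+1-j_i)} . \label{P}
\end{equation}
The indices of the $r+1$ factors $t$ add up to $N+1$. The largest possible index is $N+1-r$, and it occurs only when all the others equal one. Hence the coefficients $p_r$ of $P$ are
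\begin{align}
p_N&=\sigma^Nt_1^{N+1}/(N!)^2, \label{lead}\\
p_r&=\sigma^rC_r\,t_1^r\,t_{N+1-r}+(\text{polynomial in }t_1,\dots,t_{N-r}),\qquad r<N, \label{sub}
\end{align}
with $C_r>0$.

These equations can be solved for any $P$ of degree $N$. For even $N$ we take $\sigma=1$, and (\ref{lead}) has one real root $t_1$, with the sign of $p_N$. For odd $N$ we take $\sigma=\sgn p_N$ and $t_1>0$. Then (\ref{sub}) yields $t_2,\dots,t_{N+1}$ in turn. In gravity the series $\lambda(z)$ is still free, and in Appendix A we use it to prescribe $P_S$. We have thus obtained

\medskip\noindent{\bf Result I.} {\it For every real polynomial $P$ of degree $N\geq1$, the two-derivative theory (\ref{model}) with the above constants is exactly equivalent to a local HD Yang-Mills theory with free part (\ref{freeA}). The same holds for gravity, with free part (\ref{freeh}), whenever $P$ and $P_S$ have degree $N$ and leading coefficients of equal sign.}\medskip

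Repeated and complex masses are allowed. The sign condition in gravity holds automatically if $P(0)>0$ and there are no tachyons, that is, no positive roots.

As an example take Yang-Mills theory with $N=2$. Let $E^\nu=D_\mu F^{\mu\nu}$, and let $H$ be the linearization of $E$ around $A_0$. In the unitary gauge
\[
\cL_{inv}=t_3\cL_0+t_2A_1E+t_1\left(A_2E+\tfrac12A_1HA_1\right)-2A_1A_2 .
\]
Therefore $A_1=t_1E/2$ and $\cL_{HD}=t_3\cL_0+\frac12t_1t_2E^2+\frac18t_1^3EHE$, in agreement with (\ref{P}).

The construction selects definite self-interactions for each form factor. Any other invariant theory with the same free part differs from ours by an invariant interaction $V(\varphi_0)$. Since $V$ has weight zero, it can be added to (\ref{model}) without affecting the elimination, here or in Section 4. The same is true of matter coupled to $\varphi_0$. Higher derivatives then remain only in $V$. Appendix B shows that auxiliary vectors cannot always remove them.

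\section{Physical degrees of freedom}

We consider the Yang-Mills case, and suppose first that $xP(x)$ has simple real roots $x_i=-m_i^2$, with $m_0=0$. The HD propagator splits according to
\[
\frac1{xP(x)}=\sum_{i=0}^N\frac{Z_i}{x+m_i^2}.
\]
Subtracting the values of $\cB_x(f_x,f_y)$ and $\cB_y(f_x,f_y)$ given by (\ref{key}), we get
\begin{equation}
\Res\,\alpha f_xf_y=\frac{xP(x)-yP(y)}{x-y}.
\end{equation}
The $N+1$ polynomials $f_i\equiv f_{x_i}$ therefore satisfy
\begin{equation}
\Res\,\alpha f_if_j=\delta_{ij}/Z_i,\qquad \Res\,\beta f_i'f_j'=-m_i^2\,\delta_{ij}/Z_i , \label{orth}
\end{equation}
and form a basis. The substitution $A(z)=\sum_if_i(z)A^{(i)}$ has constant coefficients. In the unitary gauge it brings the free Lagrangian to the form
\begin{equation}
\sum_{i=0}^N\frac1{2Z_i}\,A^{(i)}(\Box\theta+m_i^2)A^{(i)},\qquad A_0=\sum_{i=0}^NA^{(i)} . \label{LW}
\end{equation}
This describes one massless field and $N$ Proca fields, whose norms have the signs of the $Z_i$. Since $f_0=1$, the field $A^{(0)}$ transforms as a connection and the others as adjoint matter. All the vertices are Yang-Mills vertices, with couplings $\Res\alpha f_if_jf_k$ and $\Res\alpha f_if_jf_kf_l$. This is the non-Abelian Lee-Wick form for arbitrary $N$.

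The interactions do not change the number of d.o.f, whatever the roots. The matrix $\Res\alpha z^{k+l}$, $0\le k,l\le N$, vanishes for $k+l>N$ and equals $t_1$ for $k+l=N$. It is invertible, so we may pass to the momenta $\vec\pi_k$ of all the $\vec A_k$. The electric field is linear in the time components $A^0_k$, and the unitary gauge Lagrangian becomes
\begin{equation}
\sum_{k=0}^N\left(\vec\pi_k\,\partial_t\vec A_k+A^0_kG_k\right)-{\cal H}-\frac\sigma2\sum_{k=1}^Nk(N+1-k)A^0_kA^0_{N+1-k},
\end{equation}
where $G_k$ and ${\cal H}$ depend only on $\vec\pi$ and $\vec A$. The $A^0_k$ with $k\geq1$ are eliminated algebraically, and only $A^0_0$ imposes a constraint. This constraint $G_0$ generates the $z$-independent gauge transformations, which leave the resulting Hamiltonian invariant. It is therefore first class and produces no further constraints. At generic points of phase space there are $3(N+1)-1=2+3N$ d.o.f for each generator of the group.

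\section{Hidden symmetry and gauge fixings}

The symmetry (\ref{sym}) has $N+1$ sets of parameters. In the free theory it reduces to $N+1$ independent Abelian symmetries, and integrating out $\Phi$ inserts a projector $\theta$ in the mass terms. For $N=1$ this is the $U(1)\times U'(1)$ invariance of \cite{bj}. We see that it does extend to the interacting theory if the Stueckelberg fields are kept. Its algebra is then $\mathfrak g\otimes\mathbb R[z]/(z^{N+1})$, where $\mathfrak g$ is the original gauge algebra, and it is spontaneously broken to $\mathfrak g$.

To fix it we introduce polynomials $c(z)$, $\bar c(z)$, $b(z)$ of degree $N$, whose $k$-th coefficients have weight $k$. The BRST transformations, truncated as in (\ref{sym}), are
\begin{equation}
s\varphi=\cD c,\qquad s\Phi=c'+T_c\Phi,\qquad s\bar c=b,\qquad sb=0,
\end{equation}
together with $sc=-\frac12[c,c]$ or $sc^\mu=c^\nu\partial_\nu c^\mu$. They are nilpotent off shell because the algebra (\ref{sym}) closes. On $\varphi_0,c_0,\bar c_0,b_0$ they act as the ordinary BRST transformations.

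Let $Q$ have degree $N$. If $N$ is odd, assume that its leading coefficient $q_N$ has the sign of $p_N$. By Section 2 there is a function $\gamma=z^{-N-2}\sum_{l=1}^{N+1}\tau_lz^l$, with $\tau_1\ne0$, which produces $Q$ when it replaces $\alpha$ in (\ref{B}) {\it with the same $\beta$}. We call the resulting form $\cB^\gamma_x$. The gauge-fixed LD theory is
\begin{equation}
\cL_{LD}=\cL_{inv}+s\Psi,\qquad \Psi=\Res\left[\gamma\,\bar c\cdot\left(\chi+\tfrac12b\right)-\beta\,\bar c\,'\cdot\Phi\right], \label{LD}
\end{equation}
where $\chi$ is evaluated on $A(z)$ or $h(z)$. Explicitly,
\begin{equation}
s\Psi=\Res\left[\gamma\,b\cdot(\chi+\tfrac12b)-\beta\,b'\cdot\Phi-\gamma\,\bar c\cdot\chi(\cD c)+\beta\,\bar c\,'\cdot(c'+T_c\Phi)\right]. \label{sPsi}
\end{equation}
This is again local, with at most two derivatives. We identify the equivalent HD theory in three steps.

{\it The fields of positive weight are auxiliary.} The terms with $\gamma$ have weight at most $N$ and those with $\beta$ at most $N+1$, so (a) holds. For $k\ge1$ we replace $\varphi_k$ and $c_k$ by
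\[
u_k=k\varphi_k-\cD(\varphi_0)\Phi_k,\qquad e_k=kc_k+T_{c_0}\Phi_k .
\]
This change preserves weights and has a local inverse and a constant Jacobian. The bilinear terms of weight $N+1$ become
\begin{equation}
-\sigma\sum_{k+j=N+1}\left[\tfrac12\langle u_k,u_j\rangle_0+k\,b_k\cdot\Phi_j-k\,\bar c_k\cdot e_j\right], \label{pair}
\end{equation}
so (b) holds too. We obtain a local action $S_{red}[\varphi_0,c_0,\bar c_0,b_0]$. If the identity $sS_{LD}=0$ is evaluated on the solution of (\ref{tri}), the variations of the eliminated fields drop out. Hence $sS_{red}=0$.

{\it The reduced action is $S_{HD}$ plus a coboundary.} Take $\bar c_0=b_0=0$, and look for a stationary point at which all the $\bar c_k$ and $b_k$ vanish. The equations of the $c_j$ are then satisfied. By (\ref{pair}), those of $\varphi_j$, $b_j$ and $\bar c_j$, $j\geq1$, can be solved recursively for $u_k$, $\Phi_k$ and $e_k$. The equations of the $\varphi_j$ now read $\delta S_{inv}/\delta\varphi_j=0$. By (\ref{unit}) they say that $\hat\varphi$ is the stationary point of Section 2, and so they imply the remaining equations $\delta S_{inv}/\delta\Phi_j=0$. We have therefore found the unique solution of (\ref{tri}), and the action there equals $S_{HD}[\varphi_0]$.

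It follows that $S_{red}=S_{HD}+\sum_{n\ge1}S_n$, where the sum is finite and $S_n$ has degree $n$ in $(\bar c_0,b_0)$. Each $S_n$ is $s$-invariant, since $s$ preserves this degree. Let $\iota$ be the odd derivation that sends $b_0$ to $\bar c_0$ and annihilates the other fields. The operator $s\iota+\iota s$ counts the degree, so $S_n=s(\iota S_n/n)$. Thus
\begin{equation}
S_{red}=S_{HD}+s\int d^4x\,\Psi_{HD} \label{red}
\end{equation}
with a local gauge fermion $\Psi_{HD}$.

{\it The free part of the coboundary is (\ref{hdgf}).} The free ghost term in (\ref{sPsi}) is $-\cB^\gamma_x(\bar c,c)$. By (\ref{key}) it reduces to $-\bar c_0\cdot xQ(x)c_0$. For the bosons we consider Yang-Mills theory, or gravity with $P_S=P$, for which $\lambda=\frac12$ (Appendix A). Let $h$ denote the fluctuation in either case, and $\cD_0$ the generator at the vacuum. One checks directly that
\begin{equation}
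\chi(\cD_0\xi)=\Box\xi,\qquad \langle h,\cD_0\xi\rangle=-\chi(h)\cdot\xi . \label{adj}
\end{equation}
Put $\Phi=\psi'$ with $\psi(0)=0$. For $x\neq0$ we can decompose $h=h^\perp+\cD_0w$ with $\chi(h^\perp)=0$, and set $\ell=w-\psi$. Then $\cK=h^{\perp\prime}+\cD_0\ell'$ and $\chi(h)=xw$. By (\ref{adj}) the field $h^\perp$ decouples, and it yields the free part of $S_{HD}$. The remaining terms are
\[
\cB^\gamma_x(b,w)+\Res\left[\tfrac12\gamma\,b\cdot b+\tfrac12x\beta\,\ell'\cdot\ell'+\beta\,b'\cdot\ell'\right].
\]
The equation for $\ell$ gives $\ell'=-b'/x$, which leaves $\cB^\gamma_x(b,\,w+b/2x)$. By (\ref{key}) its stationary value is
\[
xQ(x)\,b_0\cdot\left(w_0+\frac{b_0}{2x}\right)=b_0\cdot Q(x)\left(\chi(h_0)+\tfrac12b_0\right).
\]
The reduced action is polynomial in the momentum, so the restriction $x\neq0$ is immaterial. This establishes

\medskip\noindent{\bf Result II.} {\it Consider any theory of Result I and any real $Q$ of degree $N$, with $p_Nq_N>0$ if $N$ is odd. The local, two-derivative, BRST-invariant theory (\ref{LD}) is exactly equivalent, interactions and ghosts included, to the gauge-fixed HD theory (\ref{red}). Its free FP operator is $\Box Q(\Box)$. For Yang-Mills theory, and for gravity with $P_S=P$, the whole free part of the GF is that of (\ref{hdgf}).}\medskip

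In an Abelian theory the GF is exactly (\ref{hdgf}). Otherwise $\Psi_{HD}$ also has terms of higher order in the fields, which are determined by (\ref{tri}).

The equation of motion of $b_N$ explains why the Nakanishi-Lautrup field propagates in HD gauges. With no approximation, it reads
\begin{equation}
b_0+\chi(\varphi_0)=\frac{\sigma N}{\tau_1}\,\Phi_1 .
\end{equation}
Up to normalization, the left-hand side is the propagating field $B$ of \cite{bj,bjs}. So $B$ is a Goldstone boson of the hidden symmetry.

Alternatively we may eliminate all the $b_k$, which is an algebraic operation, and keep the other fields. This gives the $R_\xi$ term $-\frac12\Res\gamma\,[\chi+(\beta\Phi)'/\gamma]^2$. In Yang-Mills theory its cross term cancels the mixing $\Res\beta A'_\mu\partial^\mu\Phi$, and the free Lagrangian is
\begin{equation}
\tfrac12\cB_\Box(A,\theta A)+\tfrac12\cB^\gamma_\Box(A,\omega A)-\cB^\gamma_\Box(\bar c,c)+\tfrac12\Res\left[\beta\,\Phi\Box\Phi-\frac{((\beta\Phi)')^2}{\gamma}\right]. \label{Rxi}
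\end{equation}
The matrices that multiply $\Box$ are invertible, so all the propagators fall at least as $1/p^2$.

Suppose that $xQ$ has simple roots $0$ and $-M_i^2<0$, with modes $\tilde f_i$ and residues $\tilde Z_i$ defined as in Section 3. By (\ref{key}), $(\beta\tilde f_i')'-M_i^2\gamma\tilde f_i$ is regular at $z=0$. Using (\ref{orth}), the expansion $\Phi=\sum_{i\geq1}\tilde f_i'\Phi^{(i)}/M_i$ turns the last term of (\ref{Rxi}) into $-\sum_i\Phi^{(i)}(\Box+M_i^2)\Phi^{(i)}/2\tilde Z_i$. Each mass $M_i$ is thus shared by a longitudinal vector (a third ghost), a Goldstone boson and a FP pair. Their free determinants cancel, as in an ordinary broken gauge theory.

For the model of \cite{bj} with $m^2,M^2>0$ we have $\sigma=t_2=1$, $t_1=1/m$, $\tau_1=\zeta/M$ and $\tau_2=\zeta^2$. Putting $A_0=\cA+\Pi$ and $A_1=-m\Pi$, the vector part of (\ref{Rxi}) with its source is
\begin{align}
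&-\tfrac14F(\cA)^2+\tfrac14F(\Pi)^2-\tfrac12m^2\Pi^2-j(\cA+\Pi)\nonumber\\
&\qquad-\tfrac12\zeta^2(\partial\cA+\partial\Pi)^2+\frac{\zeta m}{M}\,(\partial\cA+\partial\Pi)\,\partial\Pi .
\end{align}
This is local for all values of the parameters. At $m=\zeta M$ it coincides with Eq.(23) of \cite{bj}, whose non-local term vanishes there. The non-locality found in that paper comes from diagonalizing the transverse and longitudinal parts in the same fields.

Gauges not covered by Result II can also be reduced locally, if the third ghosts are given fields of their own. This needs only Lagrange multipliers (compare \cite{ohta}). Consider the gauge fermion $\bar c\cdot Y(\chi+\frac12b)$, where $\chi$ is any linear first order gauge condition on $\varphi_0$ and $Y$ is any Lorentz-covariant polynomial in $\partial$. We can write $Y=\sum_{k=1}^n\Box^{n-k}Y_k$ with symmetric $Y_k$ of order at most two. Introduce BRST doublets $(\bar C_k,s\bar C_k)$ and $(\rho_k,s\rho_k)$, put $\bar C_0=0$, and add to the unitary gauge form of (\ref{model}) the two-derivative term
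\begin{equation}
s\Big[\bar C_n\cdot(\chi+\tfrac12b)+\sum_{k=1}^n\rho_k\cdot(\Box\bar C_{k-1}+Y_k\bar c-\bar C_k)\Big].
\end{equation}
The multipliers $s\rho_k$ and $\rho_k$ impose $\bar C_n=Y\bar c$ and $s\bar C_n=Yb$ with unit Jacobian, and the prescribed GF is recovered exactly.

\section{Locality and the number of fields}

One may ask whether the sign condition in Result II is a defect of our construction. The question can be settled in the free vector theory. Let $P$ and $Q$ have arbitrary degrees $N$ and $\tilde N$. The most general real, local, Poincar\'e-invariant quadratic Lagrangian of second order for $n$ vector fields $V_0,\dots,V_{n-1}$ is
\begin{equation}
\tfrac12\,V^T\left[(xK_T-\mu)\,\theta+(xK_L-\mu)\,\omega\right]V , \label{gen}
\end{equation}
with constant real symmetric matrices. Locality is the requirement that the same $\mu$ occur in both terms. We ask only that the kernel be invertible for generic $x$ and that $V_0$ have the HD propagator $\theta/(xP)+\omega/(xQ)$.

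Let a hat denote removal of the row and column of $V_0$. Cramer's rule gives
\begin{equation}
\det(xK_T-\mu)=xP(x)\,\det(x\hat K_T-\hat\mu). \label{cramer}
\end{equation}
Hence $n\geq N+1$, and likewise $n\geq\tilde N+1$. If $n=N+1$, then $K_T$ is invertible and the last determinant in (\ref{cramer}) is a non-zero constant. The signature (the number of positive minus negative eigenvalues) of $x\hat K_T-\hat\mu$ is then the same for all real $x$. The Schur complement of this block is $xP(x)$, so
\[
\sig(xK_T-\mu)=-\sig\hat\mu+\sgn\,[xP(x)] .
\]
As $x\to\pm\infty$ the left-hand side becomes $\pm\sig K_T$. For odd $N$ the last term becomes $\sgn p_N$ in both limits. Adding the two relations we find
\begin{equation}
\sig\hat\mu=\sgn p_N .
\end{equation}
If also $\tilde N=N$, the longitudinal sector gives $\sig\hat\mu=\sgn q_N$, and the two signs must agree.

There is no other obstruction. The form (\ref{B}) realizes $P$ with $N+1$ fields and $\mu=0\oplus\hat\mu$, where $\hat\mu$ is the antidiagonal matrix with entries $\sigma k(N+1-k)$. Its signature is zero for even $N$ and $\sgn p_N$ for odd $N$. (For $N=0$ it is empty.) We realize $Q$ separately in the same way. Either realization may be enlarged by decoupled components with $K=0$ and $\mu=\pm1$. Once the two matrices $\hat\mu$ have equal size and signature, Sylvester's law of inertia gives a constant change of $V_1,\dots,V_{n-1}$ in one realization that makes them equal. The two then combine into (\ref{gen}).

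If $\tilde N<N$, the smaller $\hat\mu$ has at most $\lceil\tilde N/2\rceil\le\lfloor N/2\rfloor$ eigenvalues of each sign, so it can be enlarged to match the other. The case $N<\tilde N$ is symmetric. For equal degrees the matrices already match unless their signatures are $+1$ and $-1$, and then one extra component in each suffices. We conclude with

\medskip\noindent{\bf Result III.} {\it The least number of vector fields in a local second order Lagrangian (\ref{gen}) that reproduces the gauge-fixed HD propagator is $\max(N,\tilde N)+1$, unless $N=\tilde N$ is odd and $p_Nq_N<0$. In that case it is $N+2$.}\medskip

Thus the Yang-Mills theory (\ref{LD}) uses the least possible number of vector fields, and it covers every $Q$ of degree $N$ for which that number suffices. For the model of \cite{bj}, a local form with two vectors exists if and only if $m^2M^2>0$.

\section{Conclusions}

The reduction of a gauge-fixed HD theory to second order can be carried out locally at any order and in the presence of Yang-Mills or gravitational self-interactions. The LD theory is a broken gauge theory of the algebra $\mathfrak g\otimes\mathbb R[z]/(z^{N+1})$. Its unitary gauge gives the Lee-Wick form, and its $R_\xi$ gauges give the HD gauge fixings. The third ghosts, the massive FP ghosts and the propagating Nakanishi-Lautrup field are the usual unphysical states that accompany its massive gauge fields.

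The fully two-derivative form holds for the self-interactions generated by (\ref{model}). Other choices leave an interaction $V(\varphi_0)$. In gravity with $P_S\ne P$ the equivalence is exact, but the free GF that results need not be of the simple form (\ref{hdgf}). We have not classified the minimal tensor reductions as we did the vector ones. Finally, an exact equivalence cannot remove the gauge-invariant states of negative norm, so the unitarity problem of HD theories is unchanged.

\appendix
\section*{Appendix A}

We show here that $P_S$ can be prescribed. In the unitary gauge write $h=h^{TT}+h^{(1)}+\frac13\theta h_S+\omega h_W$, where $h^{(1)}$ is the spin-one part. This part appears only in the $\beta$ term, and its equations give $h^{(1)\prime}=0$. The scalar part of the free Lagrangian is
\[
\tfrac12\Res\left\{-\tfrac23x\alpha h_S^2-\beta\left[\tfrac13h_S'^2+h_W'^2-\lambda(h_S'+h_W')^2\right]\right\}.
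\]
For $\lambda(0)\neq1$ we find $h_W'=\lambda h_S'/(1-\lambda)$ modulo $z^N$, which leaves
\begin{equation}
-\tfrac13\Res\left[x\alpha h_S^2-r\beta h_S'^2\right],\qquad r=\frac{4\lambda-1}{2(1-\lambda)},\qquad\lambda=\frac{1+2r}{4+2r}. \label{r}
\end{equation}
Any series $r(z)$ with $r(0)>0$ gives $\frac14<\lambda(0)<1$ and is admissible. In particular $\lambda=\frac12$ gives $r=1$ and $P_S=P$.

Let $\alpha_S$ be the function (\ref{ab}) associated with the desired $P_S$. Since the leading coefficients of $P$ and $P_S$ have equal signs, $\alpha$ and $\alpha_S$ come with the same $\sigma$ and the same sign of $t_1$. They also have the same residue, $P(0)=P_S(0)$. We claim that there is a series $y(z)=y_1z+\cdots$, with $y_1>0$, such that
\[
\alpha_S(y)\,y'=\alpha(z)+\text{regular terms}.
\]
A positive rescaling matches the coefficients of $z^{-N-1}$. The substitution $z\to z+\kappa z^{k+1}$ in the one-form then changes the coefficient of $z^{k-N-1}dz$ by $(k-N)\kappa t_1$ and leaves the more singular terms unchanged. Using it for $k=1,\dots,N-1$ we match all the poles except the simple one. That one matches already, because the residue is invariant under changes of variable.

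Now choose $r=(z/y)^N/y'$, so that $r\beta=\beta(y)/y'$ and $r(0)>0$. In the variable $y$ the residue in (\ref{r}) is the form (\ref{B}) with $\alpha_S$ in place of $\alpha$. The change of variable is an invertible linear map on the coefficients of $h_S$ modulo $z^{N+1}$, and it fixes $h_S(0)$. The stationary value is therefore $-\frac13xP_S(x)h_S(0)^2$, as required.

Any other $P_S$ with $P_S(0)=P(0)$ can be reached at the cost of extra scalars. One adds a term $\sqrt{-g}\,R\sum_k\kappa_k\Box^kR$, which changes only $P_S$, in the scalar-tensor form familiar from \cite{wands}:
\[
\sqrt{-g}\,\Big[\nu_0(R-\psi_0)+\sum_{k\ge1}\nu_k(\Box\psi_{k-1}-\psi_k)+\psi_0\sum_{k\ge0}\kappa_k\psi_k\Big].
\]

\section*{Appendix B}

The HD Lagrangian used in \cite{bc2} is $-\frac14F_{\mu\nu}P(D^2)F^{\mu\nu}$. We take a compact simple gauge group. Suppose that this Lagrangian is obtained by eliminating adjoint vectors $a^i_\mu$ from a Poincar\'e- and gauge-invariant polynomial Lagrangian with at most two derivatives per term, where $F$ counts as one derivative. As in (\ref{tri}), elimination means that the equations of the $a^i$ are equivalent, through polynomial differential identities, to equations that give the $a^i$ as local polynomials in $A$.

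The terms without $a^i$ reduce to a multiple of $F_{\mu\nu}F^{\mu\nu}$. A term linear in $a^i$ must contain $F$ to be a colour singlet, and it must have an even number of Lorentz indices. By the Bianchi identity it is a multiple of $a^i_\nu D_\mu F^{\mu\nu}$. Hence every Yang-Mills solution, with $a^i=0$, solves the LD equations and therefore the HD equations. This implication rests on polynomial identities, so it remains valid in Euclidean signature.

We now apply Derrick's scaling argument \cite{der} to an embedded instanton \cite{bpst} of size $\rho$. Its HD action is
\[
S(\rho)=\tfrac14\sum_{k=0}^Np_kI_k\,\rho^{-2k},\qquad I_k=\int d^4x\,F_{\mu\nu}(-D^2)^kF_{\mu\nu}\Big|_{\rho=1}.
\]
All the $I_k$ are finite. They are positive because $-D^2=D^\dagger D$ and a covariantly constant field that decays at infinity vanishes. In the regular gauge $\partial A/\partial\rho=O(|x|^{-3})$, so varying $\rho$ produces no boundary term. The HD equations then imply $dS/d\rho=0$ for every $\rho$, which forces $p_k=0$ for all $k\geq1$.

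We conclude that {\it for non-constant $P$ the Lagrangian $-\frac14F_{\mu\nu}P(D^2)F^{\mu\nu}$ has no two-derivative form of this kind}. For $N=1$ the obstruction is the known $F^3$ term \cite{gow}. At every order one must modify the self-interactions, and (\ref{model}) does so without changing the propagator.

\end{document}
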